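\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{unthm}{Theorem}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\sch}{\mathbf{s}}
\newcommand{\Ch}{\mathbf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KZ}{KZ}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\title[Vertices of blocks of Hecke algebras]{Vertices of blocks and the Dipper--Du conjecture for complex reflection groups}
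\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HH$ be the Hecke algebra of a complex reflection group, with arbitrary invertible parameters. Over $\CC$ we determine the vertex of every block of $\HH$, both in terms of Schur elements and in terms of supports in the Cherednik category $\OO$. For Ariki--Koike algebras we compute the vertices of all blocks combinatorially in any characteristic; level one is Whitley's classification. We deduce the analogue over $\CC$ of the Dipper--Du conjecture for all complex reflection groups, answering a question of Norton.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite complex reflection group on a space $\hh$ with $\hh^W=0$, and let $F$ be an algebraically closed field of characteristic $p\geq 0$. The Hecke algebra $\HH$ of $W$ is the quotient of the group algebra over $F$ of its braid group by relations $\prod_j(T-u_{H,j})=0$. Here $T$ is a braid reflection around a hyperplane $H$, and the parameters $u_{H,j}\in F^\times$ are constant on orbits of hyperplanes~\cite{BMR}. For $W=G(\ell,1,n)$ this is the Ariki--Koike algebra $\HH_n$. Its generators $T_0,\dots,T_{n-1}$ satisfy the braid relations of type $B_n$ and
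\[(T_0-Q_1)\cdots(T_0-Q_\ell)=0,\qquad (T_i-q)(T_i+1)=0\quad(i\geq1).\]
The cases $\ell=1,2$ are the Iwahori--Hecke algebras of types $A$ and $B$. We write $e$ for the least positive integer with $1+q+\dots+q^{e-1}=0$, and put $e=0$ if there is none.

Each parabolic subgroup $P\subseteq W$ gives a subalgebra $\HH_P$, defined up to conjugation. A module $M$ is \emph{$P$-projective} if it is a summand of $\HH\otimes_{\HH_P}M$, and a block is $P$-projective if it is a bimodule summand of $\HH\otimes_{\HH_P}\HH$. In both cases a minimal such $P$ is called a \emph{vertex}.

For $W=\Sym_n$ this theory goes back to Jones~\cite{Jones}. Dipper and Du~\cite{DD} conjectured that vertices of indecomposable modules are \emph{$e$-$p$-parabolic}, that is, products of groups $\Sym_{ep^j}$ (of groups $\Sym_e$ if $p=0$). The case $p=0$ is due to Du~\cite{Du}. Whitley~\cite{Wh} proved the conjecture by showing that a block of $e$-weight $d$ has vertex
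\[\mathfrak{P}_d=\Sym_e^{\,d}\quad\text{if }p=0,\qquad \mathfrak{P}_d=\prod_j\Sym_{ep^j}^{\,d_{(j)}}\quad\text{if }p>0,\]
where the $d_{(j)}$ are the $p$-adic digits of $d$. (In~\cite{Wh} a bimodule vertex is a pair, here $(\mathfrak{P}_d,\mathfrak{P}_d)$.) Norton~\cite{Norton} gave another proof of the conjecture over $\CC$ using the category $\OO$ of the rational Cherednik algebra, and asked what happens for other $W$.

Our first result treats every $W$ over $\CC$. Deform the parameters to $u_{H,j}\exp(a_{H,j}t)$ with $a_{H,j}$ generic, so that each $\chi\in\Irr W$ has a non-zero Schur element $\sch_\chi\in\CC[[t]]$. For a block $B$, let $\gamma_B$ be the leading Laurent coefficient of $\sum_{\chi\in\Irr B}\chi/\sch_\chi$. It is a non-zero class function on $W$. Let $\OO_B$ be the block of $\OO$ corresponding to $B$.

\begin{unthm}[Vertices of blocks in characteristic zero]
Let $W$ be any complex reflection group, $F=\CC$, and $B$ a block of $\HH$. Then $B$ has a vertex $P$ which is unique up to conjugacy, and which is determined by each of the following statements.
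\begin{enumerate}[(a)]
\item $B$ is $Q$-projective if and only if the restriction of $\gamma_B$ to $Q$ is non-zero.
\item Some simple module in $\OO_B$ has support $W\hh^P$, and the support of every simple module in $\OO_B$ contains $W\hh^P$.
\end{enumerate}
\end{unthm}

Thus one finds $P$ by choosing $w$ with $\gamma_B(w)\neq0$ and $\dim\hh^w$ maximal, and taking the pointwise stabiliser of $\hh^w$. For example, if $W=\Sym_2$ and $q=-1$, then $\gamma_B$ is a multiple of $\mathrm{triv}-\mathrm{sgn}$ and $P=\Sym_2$.

Our second result holds in every characteristic. Call $a\in\{1,\dots,\ell\}$ \emph{isolated} if $Q_a/Q_{a'}\notin q^{\mathbb Z}$ for all $a'\neq a$. We attach an integer $k(\lambda)$ to each $\ell$-multipartition $\lambda$. If $q=1$, it is the number of nodes in the non-isolated components. If $q\neq1$, give the node $(r,s)$ of $\lambda^{(a)}$ the residue $Q_aq^{s-r}$. For $i\in F^\times$, let $\beta_i$ count the nodes of residue $i$ in the non-isolated components, let $\Lambda_i$ count the non-isolated $a$ with $Q_a=i$, and put
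\[m_i=\Lambda_i-2\beta_i+\beta_{qi}+\beta_{q^{-1}i}.\]
As long as some $m_i$ is negative, replace $\beta_i$ by $\beta_i+m_i$ and recompute. Then $k(\lambda)$ is the final value of $\sum_i\beta_i$. This is the usual procedure for moving a weight to the dominant weight in its Weyl group orbit.

\begin{unthm}[Vertices of blocks of Ariki--Koike algebras]
Let $F$ have any characteristic, and let $B$ be the block of $\HH_n$ containing the Specht module labelled by $\lambda$. Let $d_a$ be the $e$-weight of $\lambda^{(a)}$, taken to be $0$ if $e=0$. Then $B$ has vertex
\[G(\ell,1,k(\lambda))\times\prod_{a\text{ isolated}}\mathfrak{P}_{d_a}.\]
\end{unthm}

For $\ell=1$ this is Whitley's classification. It also covers type $B$ with arbitrary parameters, and yields type $D$ when $p\neq2$ (Corollary~\ref{typeD}). We do not treat the remaining groups in positive characteristic. As an application of the first theorem, we answer Norton's question.

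\begin{unthm}[Dipper--Du for complex reflection groups]
Let $F=\CC$. A parabolic subgroup of $W$ is a vertex of some indecomposable $\HH$-module if and only if its rational Cherednik algebra has a non-zero finite-dimensional module.
\end{unthm}

The `if' direction was known~\cite{GJ,Norton}. Proving relative projectivity by inverting a relative trace is the method of~\cite{Du,Wh}, and Griffeth and Juteau~\cite{GJ} used ratios of Schur elements to find the support of the spherical module. Our main new tool is the class function $\gamma_B$, together with a positivity argument. The Mackey formula is only conjectured for general $W$~\cite{KMW}, and we replace it by the monodromy of parabolic restriction~\cite{BE,Wil,LSA}.

Section 2 states the results we quote, and Section 3 relates relative projectivity to Schur elements. The two classifications are proved in Sections 4 and 5, and are applied to modules in Section 6.

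\section{Preliminaries}

Modules are finitely generated left modules, and $M\mid M'$ means that $M$ is isomorphic to a summand of $M'$.

\subsection{Symmetric orders}

Let $R$ be a complete discrete valuation ring with uniformiser $\pi$, valuation $v$, fraction field $K$ and residue field $F$. By an \emph{order} we mean an $R$-algebra $A$, free of finite rank and with a symmetrising form $\tau_A$, such that $A_K$ is split semisimple. Each $\chi\in\Irr A:=\Irr A_K$ has a simple module $V_\chi$, a central character $\omega_\chi$ and a Schur element $\sch_\chi\in R$, where $\tau_A=\sum_\chi\chi/\sch_\chi$. Blocks of $A$ correspond to blocks of $A_F$. The centre of a block $B$ is local, so $z\in Z(B)$ is a unit if and only if $\omega_\chi(z)\in R^\times$ for one, or equivalently every, $\chi\in\Irr B$.

Hecke algebras are free of rank $|W|$ and have a canonical symmetrising form, determined uniquely by the conditions of~\cite[2.1]{BMM}. This is classical for Coxeter groups; for $G(\ell,1,n)$ see~\cite{AK,MM}. The general case was completed in the recent preprint~\cite{CCPP}, on which we rely for the remaining groups.

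\subsection{Category $\OO$}\label{catO}

Let $F=\CC$. After rescaling generators, $\HH$ is the target of the $\KZ$ functor for some Cherednik parameter $c$, and we fix any such $c$. For a parabolic subgroup $P$, let $\Ch(P)$ be the rational Cherednik algebra of $(P,\hh/\hh^P)$ at $c$, and $\OO(P)$ its category $\OO$. Put $X_P=W\hh^P$, so that $X_Q\subseteq X_P$ exactly when $Q$ contains a conjugate of $P$.

\smallskip\noindent
\textbf{(O1)} (\cite{GGOR,BE,Shan,Losev}.) The standard modules $\Delta_\chi$ identify $\CC\otimes K_0(\OO(W))$ with the class functions on $W$. There are exact, biadjoint and transitive functors $\Res_P$ and $\Ind_P$ between $\OO(W)$ and $\OO(P)$, which induce restriction and induction of class functions. The support of a simple module is some $X_P$, and $\Res_QM\neq0$ if and only if $X_Q\subseteq\supp M$.

If $L'\in\OO(P)$ is non-zero and finite-dimensional, its class vanishes on proper parabolic subgroups of $P$. The Mackey formula for the group $W$ then shows that $\supp\Ind_PL'=X_P$.

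\smallskip\noindent
\textbf{(O2)} (\cite{GGOR}, \cite[\S5]{Rou}, \cite[Theorem 2.1]{Shan}, \cite[\S6.1]{RSVV}.) Let $R=\CC[[t]]$ and replace $c$ by $c+tc'$ with $c'$ generic. We obtain categories $\OO_R(P)$, in which $\OO(P)$ consists of the objects killed by $t$. Over $K$ they become semisimple, with simple objects the standard modules, and an $R$-free object has the same class over $K$ as over $\CC$. The algebra $\HH_R$ is an order, with $V_\chi=\KZ(\Delta_{\chi,R})_K$. The functors $\Res$, $\Ind$ and $\KZ$ are defined over $R$, compatibly with base change. Over both $R$ and $\CC$, the functor $\KZ$ is fully faithful on projectives, sends a projective to the regular module, and intertwines $\Res$ and $\Ind$ with restriction and induction for Hecke algebras. Moreover $\HH$ is projective over $\HH_P$ on both sides.

It follows that natural transformations between composites of $\Ind$ and $\Res$ are the same as homomorphisms between the corresponding Hecke bimodules (see~\cite[\S2]{Shan}). We use this freely. In particular blocks correspond, and $B$ is $P$-projective if and only if the identity functor of $\OO_B$ is a summand of $\Ind_P\Res_P$.

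\smallskip\noindent
\textbf{(O3)} (\cite[\S3.7]{BE}.) Let $U\subseteq\hh^P$ be the set of points with stabiliser $P$. Then $\Res_PM$ is the fibre of an $N_W(P)$-equivariant local system of $\Ch(P)$-modules on $U$. So the fundamental group $\Pi$ of the quotient stack $[U/N_W(P)]$ acts on $\Res_PM$, naturally in $M$. If $g\in\Pi$ lies over $\sigma\in N_W(P)$, its action $x_g$ is \emph{$\sigma$-semilinear}: $x_gh=\sigma(h)x_g$ for $h\in\Ch(P)$.

The same construction applies over $R$. Indeed, an object $M'\in\OO_R(P)$ is a direct sum of finite $R$-modules $M'_\alpha$, for $\alpha\in\CC$, where the Euler element has the single eigenvalue $\alpha$ on $M'_\alpha/tM'_\alpha$. The formulas of~\cite{BE} are polynomial in $c$, so they define $R$-linear monodromy on $(\Res_P(M/t^jM))_\alpha$, and one takes the limit over $j$.

\smallskip\noindent
\textbf{(O4)} (\cite[\S3.2]{LSA}; see also~\cite{Wil}.) If $M\in\OO(W)$ has support in $X_P$, then $\Res_PM$ is finite-dimensional, and each of its $\Ch(P)\rtimes\Pi$-submodules is $\Res_PM_0$ for a submodule $M_0\subseteq M$. The simple modules with support $X_P$ restrict to pairwise non-isomorphic simple $\Ch(P)\rtimes\Pi$-modules.

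This is an instance of the Riemann--Hilbert correspondence. The localisation of $M$ to the open subset $WU$ of $X_P$ is the same as an equivariant $\Ch(P)\otimes D(U)$-module, and that module has regular singularities.

\subsection{Ariki--Koike algebras}

Let $S=\{s_0,\dots,s_{n-1}\}$ be the standard generating set of $G(\ell,1,n)$, with $s_0$ omitted if $\ell=1$. We label standard parabolic subgroups and subalgebras by subsets of $S$. The cosets of $q^{\mathbb Z}$ in $F^\times$ are called \emph{orbits}.

\smallskip\noindent
\textbf{(A1)} (\cite[Theorem 3.12]{KMW}.) For $I,J\subseteq S$ there is an isomorphism of $(\HH_I,\HH_J)$-bimodules
\[\HH_n\cong\bigoplus_u\HH_I\otimes_{\HH_{I_u}}\HH_J.\]
Here $u$ runs over certain double coset representatives, $I_u\subseteq I$, $u^{-1}I_uu\subseteq J$, and $T_s\in\HH_{I_u}$ acts on $\HH_J$ as $T_{u^{-1}su}$. These data do not depend on the base ring or the parameters. The same holds with $\HH_n$ replaced by a parabolic subalgebra.

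\smallskip\noindent
\textbf{(A2)} (\cite[Theorem 1.4]{HS}.) The dimension of the cocentre $\HH_n/[\HH_n,\HH_n]$ does not depend on the field or the invertible parameters.

\smallskip\noindent
\textbf{(A3)} (\cite{LM}.) If $q\neq1$, two multipartitions lie in the same block if and only if they have the same multiset of residues. For any $q$, replacing an isolated component by a partition with the same $e$-core and $e$-weight does not change the block.

\smallskip\noindent
\textbf{(A4)} (\cite{CJ1}.) Write $[h]=1+q+\dots+q^{h-1}$ and $h^{ab}_{rs}=\lambda^{(a)}_r-r+(\lambda^{(b)})'_s-s+1$. Up to a sign and a power of $q$,
\[\sch_\lambda=\prod_a\prod_{(r,s)\in\lambda^{(a)}}\Big([h^{aa}_{rs}]\prod_{b\neq a}\big(q^{h^{ab}_{rs}}Q_aQ_b^{-1}-1\big)\Big).\]
Suppose that $q\neq1$ and that the isolated components of $\lambda$ are empty. By~\cite[\S3]{CJ2}, the number of these factors that vanish in $F$ is Fayers' weight
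\[\wt(\lambda)=\sum_i\Lambda_i\beta_i-\frac12\sum_i(\beta_i-\beta_{qi})^2.\]
This is a combinatorial identity about hook lengths modulo $e$, applied to each orbit. The case $e=0$ follows from the case of large $e$.

\smallskip\noindent
\textbf{(A5)} (\cite[Theorem 5.27 and \S7.2]{CR}.) Let $q\neq1$, let $i$ lie in the orbit of a non-isolated parameter, and let $\sE$ and $\sF$ be $i$-restriction and $i$-induction. In the split Grothendieck group of bimodules, $[\sE\sF]-[\sF\sE]=m_i[\mathrm{Id}]$ on each block.

\smallskip\noindent
\textbf{(A6)} Let $e>0$. The quotient of the Poincar\'e polynomial of $\Sym_{de}$ by that of $\mathfrak{P}_d$ is non-zero at $q$. If $\Sym_m$ is a factor of $\mathfrak{P}_d$ and $0<r<m$, the Gaussian binomial coefficient $\binom{m}{r}_q$ is zero. Both statements follow from the $q$-Lucas theorem; see also~\cite[\S\S6--7]{Wh}.

\section{Relative projectivity and Schur elements}

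Let $A$ and $A'$ be orders, and let $M$ be an $(A,A')$-bimodule which is projective on both sides, with $R$-dual $M^*$. Write
\[M_K=\bigoplus_{\chi,\psi}V_\chi\otimes M_{\chi\psi}\otimes V_\psi^*,\qquad m_{\chi\psi}=\dim M_{\chi\psi}.\]
For a bimodule endomorphism $x\in\End(M)$, let $x_{\chi\psi}$ be its trace on $M_{\chi\psi}$. This lies in $R$, because $x$ is integral over $R$. We use the following form of Higman's criterion (compare~\cite{Broue}).

\begin{lemma}\label{trace}
There is a linear map $\Tr_M:\End(M)\to Z(A)$ with
\begin{equation}\label{formula}
\omega_\chi(\Tr_Mx)=\sch_\chi\sum_\psi\frac{x_{\chi\psi}}{\sch_\psi}.
\end{equation}
A block $B$ of $A$ satisfies $B\mid M\otimes_{A'}M^*$ if and only if some $\Tr_Mx$ has invertible component in $B$. The map and this criterion also exist over $F$, compatibly with reduction.
\end{lemma}

\begin{proof}
The algebra $E=\End_{A'}(M)$ is isomorphic to $M\otimes_{A'}M^*$ as an $(A,A)$-bimodule. The Hattori--Stallings trace followed by $\tau_{A'}$ is a symmetrising form $\tau_E$ on it. Define $\rho:E\to A$ by $\tau_A(\rho(y)a)=\tau_E(ya)$, and let $\Tr_M$ be the restriction of $\rho$ to $\End(M)$.

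The bimodule maps $A\to E$ are $a\mapsto ax$ for $x\in\End(M)$. By duality, the bimodule maps $E\to A$ are $y\mapsto\rho(yx')$ for $x'\in\End(M)$. So the endomorphisms of $A$ that factor through $E$ form the image of $\Tr_M$, which proves the criterion. For~\eqref{formula}, compare $\tau_E(xa)=\sum\chi(a)x_{\chi\psi}/\sch_\psi$ with $\tau_A(za)=\sum\omega_\chi(z)\chi(a)/\sch_\chi$.
\end{proof}

Suppose that $A'\subseteq A$, with $A$ projective over $A'$ on both sides, and take $M=A$. Then $M^*\cong A$, and $\End(M)$ consists of right multiplications by the centraliser $Z_A(A')$. The map $\rho$ is multiplication $A\otimes_{A'}A\to A$. Hence $\Tr x=\sum a_ixb_i$, where $\sum a_i\otimes b_i$ corresponds to $1\in E$.

Note that $B$ is $A'$-projective as soon as $B\mid A\otimes_{A'}X$ for some $(A',A)$-bimodule $X$. This is because any map $A\otimes_{A'}X\to B$ factors through $A\otimes_{A'}B$.

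\begin{lemma}\label{lattice}
Let $A'\subseteq A$ be as above, and let $Y$ be an $A'$-projective $A$-lattice in $V_\chi$. Then $v(\sch_\psi)\geq v(\sch_\chi)$ for some constituent $\psi$ of the restriction of $\chi$ to $A'$.
\end{lemma}

\begin{proof}
By Higman's criterion~\cite[Theorem 6.8]{Broue}, there is $\varphi\in\End_{A'}(Y)$ with $\sum a_i\varphi b_i=1$. Regard $\varphi$ as an element of the factor $\End_K(V_\chi)$ of $A_K$. Formula~\eqref{formula}, extended to $K$, gives $1=\sum_\psi\varphi_{\chi\psi}\sch_\chi/\sch_\psi$. Each $\varphi_{\chi\psi}$ lies in $R$, and is zero unless $\psi$ is a constituent.
\end{proof}

For a block $B$ put $d(B)=\max_{\chi\in\Irr B}v(\sch_\chi)$. Let $\gamma_\chi\in F$ be the residue of $\pi^{d(B)}/\sch_\chi$, and let $\gamma_B$ be the formal sum $\sum_{\chi\in\Irr B}\gamma_\chi\chi$. This is non-zero, and agrees with the definition in the introduction.

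\begin{proposition}\label{test}
Let $A'\subseteq A$ be as above, and let $G$ be a $(B,B)$-bimodule summand of $A\otimes_{A'}A$, with multiplicities $g_{\chi\chi'}$. If $\sum_{\chi'}g_{\chi\chi'}\gamma_{\chi'}\neq0$ for some $\chi$, then $B$ is $A'$-projective.
\end{proposition}

\begin{proof}
By~\eqref{formula}, $\omega_\chi(\Tr_G1)$ has valuation $v(\sch_\chi)-d(B)\leq0$. It lies in $R$, so it is a unit. Therefore $B\mid G\otimes_BG^*\mid A\otimes_{A'}G^*$.
\end{proof}

\begin{proposition}\label{twosided}
Let $B$ and $b$ be blocks of orders, and $M$ an indecomposable $(B,b)$-bimodule which is projective on both sides. If $B\mid M\otimes_bM^*$ and $b\mid M^*\otimes_BM$, then there is $\delta\in F^\times$ with $\sum_\chi m_{\chi\psi}\gamma_\chi=\delta\gamma_\psi$ for all $\psi\in\Irr b$.
\end{proposition}

\begin{proof}
By Lemma~\ref{trace}, the first hypothesis gives $d(B)\leq d(b)$ and the second gives $d(b)\leq d(B)$. The second also gives $x\in\End(M)$ and a unit $z\in Z(b)$ with
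\[\sum_\chi x_{\chi\psi}/\sch_\chi=\omega_\psi(z)/\sch_\psi\qquad(\psi\in\Irr b).\]
The rings $\End(M)$ and $Z(b)$ are local with residue field $F$. If $\bar x$ and $\bar z$ are the residues of $x$ and $z$, then $x_{\chi\psi}$ reduces to $\bar xm_{\chi\psi}$ and $\omega_\psi(z)$ reduces to $\bar z\neq0$. Multiplying by $\pi^{d(B)}$ and reducing gives $\bar x\sum_\chi m_{\chi\psi}\gamma_\chi=\bar z\gamma_\psi$. Since $\gamma_b\neq0$ we have $\bar x\neq0$, and we take $\delta=\bar z/\bar x$.
\end{proof}

\section{Blocks in characteristic zero}

We work in the setting of \S\ref{catO}. Fix a block $B$ of $\HH$, with lift $B_R$, and expand $\gamma_B$ in terms of the simple modules of $\OO_B$:
\[\gamma_B=\sum_\chi\gamma_\chi[\Delta_\chi]=\sum_La_L[L].\]
Choose $P$ so that $X_P$ is \emph{maximal} among the supports of those $L$ with $a_L\neq0$. We write $\Res$ and $\Ind$ for $\Res_P$ and $\Ind_P$.

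\subsection{Relative projectivity of the block}

\begin{proposition}\label{upper0}
The block $B_R$ is $P$-projective, and hence so is $B$.
\end{proposition}

\begin{proof}
We construct a bimodule to which Proposition~\ref{test} applies.

If $a_L\neq0$, then by maximality either $\Res L=0$ or $\supp L=X_P$. By (O4) and linear independence of characters, there are $h\in\Ch(P)$ and $g\in\Pi$ with
\[\sum_La_L\tr(hx_g\mid\Res L)\neq0.\]
Since $x_g$ commutes with the Euler element, we may take $h$ of degree zero. The function $M\mapsto\tr(hx_g\mid(\Res M)_\alpha)$ is then defined on all of $\OO(W)$, and is additive on exact sequences. So for some $\alpha\in\CC$,
\begin{equation}\label{nonzero}
\sum_\chi\gamma_\chi\tr\big(hx_g\mid(\Res\Delta_\chi)_\alpha\big)\neq0.
\end{equation}

Now work over $R$, lifting $h$ to an element of degree zero. We replace $x_g$ by an operator of finite order. Let $g$ lie over $\sigma\in N_W(P)$, of order $m$. Then $x_g^m$ is an automorphism of the functor $\Res$, so $C=R[x_g^m]$ is a finite commutative $R$-algebra. By Hensel's lemma $x_g^m=z^m$ for a unit $z\in C$. Thus $y=x_gz^{-1}$ is $\sigma$-semilinear, commutes with $C$, and satisfies $y^m=1$.

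Modulo $t$, the element $z$ is a linear combination of the primitive idempotents of $C$ plus a nilpotent element of $C/tC$. The nilpotent part commutes with $hy$, so it contributes nothing to~\eqref{nonzero}. Hence there is an idempotent $\eps\in C$ such that
\begin{equation}\label{nonzero2}
\sum_\chi\gamma_\chi\tr\big(hy\mid(\eps\Res\Delta_{\chi,R})_\alpha\big)\not\equiv0\pmod t.
\end{equation}

Let $\Gamma=\mathbb Z/m$ act on $\Ch(P)$ through $\sigma$. Through $y$, the module $N_\chi=(\eps\Res\Delta_{\chi,R})_K$ becomes a module for $\Ch(P)_K\rtimes\Gamma$. It is semisimple of finite length, by (O2) and Maschke's argument. The trace in~\eqref{nonzero2} depends additively on the class $[N_\chi]$, so every integral relation between these classes also holds between the traces. Complex relations are spanned by integral ones. Therefore $\sum_\chi\gamma_\chi[N_\chi]\neq0$ in the complexified Grothendieck group. The form $\dim\Hom$ on the real Grothendieck group is positive definite, so the Gram matrix
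\[g_{\chi\chi'}=\dim_K\Hom_{\Ch(P)_K\rtimes\Gamma}(N_{\chi'},N_\chi)\qquad(\chi,\chi'\in\Irr B)\]
does not annihilate the vector $(\gamma_\chi)$.

It remains to realise this matrix by a bimodule. For $M,M'\in\OO_R(W)$, the map
\[\varphi\longmapsto\frac1m\sum_{j=0}^{m-1}y^j\eps\varphi\eps y^{-j}\]
is an idempotent on $\Hom(\Res M,\Res M')=\Hom(\Ind\Res M,M')$, natural in both variables. Its image consists of the $\Gamma$-equivariant maps $\eps\Res M\to\eps\Res M'$. By Yoneda's lemma it defines a summand of $\Ind\Res$, and so a summand of $\HH_R\otimes_{\HH_{P,R}}\HH_R$. The $(B_R,B_R)$-component of this summand has multiplicities $g_{\chi\chi'}$, and Proposition~\ref{test} applies.
\end{proof}

\begin{corollary}\label{support}
Every simple module in $\OO_B$ has support containing $X_P$. If $a_L\neq0$, then $\supp L=X_P$.
\end{corollary}

\begin{proof}
Each simple $L\in\OO_B$ is a summand of $\Ind\Res L$, so $\Res L\neq0$. The second statement follows from the maximality of $X_P$.
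\end{proof}

\subsection{Restricting $\gamma_B$}

Next we show that $\gamma_B$ does not vanish on $P$. The argument follows the pattern of Green's theory of sources, with (O4) in place of the Mackey formula.

Write the identity of $B_R$ as a sum of orthogonal primitive idempotents $\eps_i$ in the centraliser of $\HH_{P,R}$. On the block of $\OO_R(W)$ given by $B_R$, this decomposes $\Res$ into indecomposable functors $\sE_i=\eps_i\Res$. The functor $\sE_i$ has a biadjoint $\sF_i$, corresponding to the bimodule $M_i=B_R\eps_i$. By~\eqref{formula}, $\Tr x=\sum_i\Tr_{M_i}(\eps_ix\eps_i)$ for $x\in B_R$ centralising $\HH_{P,R}$. So by Proposition~\ref{upper0} we may assume that
\[\mathrm{Id}\mid\sF_1\sE_1.\]
In particular $\sE_1L\neq0$ for every simple $L\in\OO_B$. As $M_1$ is indecomposable, it belongs to a single block $b$ of $\HH_{P,R}$.

\begin{lemma}\label{conjugate}
If $\sE_iL\neq0$ for some simple $L\in\OO_B$ with support $X_P$, then $\sE_i$ is isomorphic to the twist of $\sE_1$ by an element of $N_W(P)$.
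\end{lemma}

\begin{proof}
By (O4), $\Ch(P)\rtimes\Pi$ maps onto $\End_\CC(\Res L)$. The idempotents $\eps_1$ and $\eps_i$ are non-zero on $\Res L$ and commute with $\Ch(P)$. So there are $h\in\Ch(P)$ and $g,g'\in\Pi$ such that $hy$ has non-zero trace on $\Res L$, where $y=\eps_ix_g\eps_1x_{g'}\eps_i$. As $y$ is semilinear, $(hy)^j\in\Ch(P)y^j$, and hence $y$ is not nilpotent on $\Res L$.

Some power of $y$ is linear, and so lies in the local ring $\End(\sE_i)$. The radical of this ring acts nilpotently on $\sE_iL$, so $y$ is invertible on $\sE_i$. Thus $\eps_1x_{g'}\eps_i$ embeds $\sE_i$ as a summand of a twist of $\sE_1$, and that twist is indecomposable.
\end{proof}

\begin{lemma}\label{source}
We have $b\mid M_1^*\otimes_{B_R}M_1$.
\end{lemma}

\begin{proof}
Let $\eta:\mathrm{Id}\to\sE_1\sF_1$ be the unit of one adjunction, and $\kappa:\sE_1\sF_1\to\mathrm{Id}$ the counit of the other. Take a simple $L\in\OO_B$ with support $X_P$ and a simple submodule $L'\subseteq\sE_1L$. Then $L'$ is finite-dimensional, and $M=\sF_1L'$ is non-zero with support in $X_P$.

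By (O4), $\sum_gx_g\eta(L')=\Res M_0$ for a non-zero submodule $M_0\subseteq M$. The inclusion $M_0\to\sF_1L'$ is adjoint to the restriction of $\kappa$ to $\sE_1M_0$, so this restriction is non-zero. Hence $z=\kappa\eps_1x_g\eta$ is non-zero on $L'$ for some $g$.

Now $z$ is a natural semilinear endomorphism of the identity functor on the block of $\OO_R(P)$ given by $b$. It is bijective on $L'$, since $L'$ is simple. Some power of $z$ lies in the local ring $Z(b)$, and is therefore a unit. So $z$ is invertible, and $z^{-1}\kappa\eps_1x_g$ is a linear natural left inverse of $\eta$.
\end{proof}

\begin{proposition}\label{restrict}
The restriction of $\gamma_B$ to $P$ is non-zero.
\end{proposition}

\begin{proof}
This restriction is $\sum_i[\sE_i]\gamma_B$. By Lemma~\ref{source} and Proposition~\ref{twosided}, $[\sE_1]\gamma_B=\delta\gamma_b$ with $\delta\neq0$. By Corollary~\ref{support} and Lemma~\ref{conjugate}, every other term is either zero or $\delta\sigma(\gamma_b)$ for some $\sigma\in N_W(P)$.

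The automorphism of $\HH_{P,R}$ induced by $\sigma$ preserves the canonical symmetrising form, by the uniqueness of that form. So it preserves Schur elements, and $\sigma(\gamma_b)=\gamma_{\sigma(b)}$. The restriction is thus $\delta$ times a non-empty sum of functions $\gamma_{b'}$. For distinct blocks $b'$ these are linearly independent, so the sum is non-zero.
\end{proof}

\subsection{Computing the vertex}

Together with Corollary~\ref{support}, the following proves the first theorem of the introduction.

\begin{theorem}[Vertices of blocks in characteristic zero]\label{main0}
For a parabolic subgroup $Q\subseteq W$, the following are equivalent:
\begin{enumerate}[(a)]
\item $B$ is $Q$-projective;
\item $\Res_QL\neq0$ for every simple $L\in\OO_B$;
\item $Q$ contains a conjugate of $P$;
\item the restriction of $\gamma_B$ to $Q$ is non-zero.
\end{enumerate}
\end{theorem}

\begin{proof}
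If (a) holds then $L\mid\Ind_Q\Res_QL$, which gives (b). Applying (b) to a simple module with support $X_P$ gives (c). Proposition~\ref{upper0} and transitivity show that (c) implies (a), and Proposition~\ref{restrict} shows that (c) implies (d). Finally, if (d) holds then $\Res_QL\neq0$ for some $L$ with $a_L\neq0$, and (c) follows from Corollary~\ref{support}.
\end{proof}

\section{Blocks of Ariki--Koike algebras in any characteristic}

Let $B$ be a block of $\HH=\HH_n$ over $F$. If $B$ is both $I$-projective and $J$-projective, then $B\mid\HH\otimes_{\HH_I}\HH\otimes_{\HH_J}\HH$. By (A1), $B$ is then $I_u$-projective for some $u$. Hence a vertex of $B$ is conjugate into every $J$ for which $B$ is $J$-projective, and is unique up to conjugacy.

\subsection{Lifting}

If $p=0$ let $R=F[[t]]$ and $\pi=t$. If $p>0$ let $R$ be the ring of Witt vectors of $F$ and $\pi=p$. In both cases there is a multiplicative section $f\mapsto\hat f$ of $R^\times\to F^\times$. For an integer $N\geq2$, define $\HH_R$ using the parameters
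\[\hat q(1+\pi^N),\qquad\hat Q_a(1+\pi^N)^{2na}\quad(1\leq a\leq\ell).\]
We have $|h^{ab}_{rs}|\leq n$, and $v((1+\pi^N)^j-1)=N+v(j)$ for $j\neq0$. So no factor in (A4) is zero in $R$, and $\HH_R$ and its parabolic subalgebras are orders.

Let $\mu$ be a multipartition of size at most $n$ whose isolated components are empty, and let $\nu$ be a partition of $r\leq n$, with type $A$ Schur element $\sch_\nu$. As $N\to\infty$, (A4) gives
\begin{equation}\label{estimate}
v(\sch_\mu)=N\wt(\mu)+O(1),\qquad v(\sch_\nu)=N\wt(\nu)+O(1).
\end{equation}
For $q\neq1$, $\wt(\nu)$ is the $e$-weight of $\nu$, which is zero if $e=0$. For $q=1$ the factors $[h]$ have bounded valuation, and \eqref{estimate} holds with the definitions
\[\wt(\mu)=\sum_a|\mu^{(a)}|\cdot\#\{b\neq a:Q_b=Q_a\},\qquad\wt(\nu)=0.\]
We fix $N$ so large that $\wt(\mu)>\wt(\mu')+\wt(\nu)$ implies $v(\sch_\mu)>v(\sch_{\mu'}\sch_\nu)$ for all of the finitely many such $\mu$, $\mu'$ and $\nu$.

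\begin{lemma}\label{lift}
$B$ is $J$-projective if and only if its lift $B_R$ is $J$-projective.
\end{lemma}

\begin{proof}
By Lemma~\ref{trace}, it suffices to show that elements of $Z_\HH(\HH_J)$ lift to the centraliser over $R$. That centraliser is a pure sublattice, so it is enough that $\dim Z_\HH(\HH_J)$ is independent of the field and the parameters.

Let $I\subseteq I'\subseteq S$, and let $\theta:I\to I'$ be induced by conjugation in $W$. Put
\[D(I',I,\theta)=\HH_{I'}\big/\langle xT_s-T_{\theta(s)}x:x\in\HH_{I'},\ s\in I\rangle,\]
a quotient of vector spaces. The symmetrising form identifies $Z_\HH(\HH_J)$ with the dual of $D(S,J,\mathrm{id})$. We show by induction on $|I'|$ that every $\dim D(I',I,\theta)$ is independent of the field and the parameters.

Suppose $I=I'$. Then $\theta$ fixes pointwise the component of $I$ containing $s_0$, if there is one. It permutes the other components, possibly with reversals, and a reversal is an inner automorphism in type $A$. So $D(I,I,\theta)$ is a tensor product of cocentres, one for each $\theta$-orbit of components, and (A2) applies.

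Suppose $I\neq I'$. Decomposing $\HH_{I'}$ as an $(\HH_{\theta(I)},\HH_I)$-bimodule by (A1) gives
\[D(I',I,\theta)\cong\bigoplus_uD\big(I,\ \theta^{-1}(\theta(I)_u),\ s\mapsto u^{-1}\theta(s)u\big),\]
and the inductive hypothesis applies.
\end{proof}

\subsection{Reduction to dominant weights}

Call a multipartition \emph{dominant} if $q=1$, or if $q\neq1$ and all $m_i\geq0$.

\begin{lemma}\label{reflect}
Let $q\neq1$ and suppose that $m_i=-m<0$ for $B$. Then deleting $m$ copies of the residue $i$ gives a block $B'$ of $\HH_{n-m}$, and a vertex of $B'$ is a vertex of $B$.
\end{lemma}

\begin{proof}
By (A5) and the commutation formula for $\mathfrak{sl}_2$, on $B$ we have
\[[\sF^m\sE^m]=\sum_{j=0}^m\binom mj\Big(\frac{m!}{j!}\Big)^2[\sE^j\sF^j].\]
By the Krull--Schmidt theorem, $\mathrm{Id}\mid\sF^m\sE^m$ on $B$. In particular the block $B'$ exists, and $B\mid\HH\otimes_{\HH_{n-m}}B'\otimes_{\HH_{n-m}}\HH$. So $B$ is $I$-projective for any vertex $I$ of $B'$.

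On $B'$ the same formula holds with $\sE$ and $\sF$ exchanged. Thus $B'\mid B$ as $(\HH_{n-m},\HH_{n-m})$-bimodules. If $B$ were $J$-projective with $J\subsetneq I$, then by (A1) the block $B'$ would be projective relative to a set of size at most $|J|$. This contradicts the uniqueness of its vertex.
\end{proof}

\begin{lemma}\label{inequality}
Let $\mu$ be dominant with empty isolated components. Let $\mu'\subset\mu$ be obtained by removing $r\geq1$ nodes, and let $\nu$ be a partition of $r$. Then $\wt(\mu)>\wt(\mu')+\wt(\nu)$.
\end{lemma}

\begin{proof}
This is clear if $q=1$. Otherwise let $g_i$ count the removed nodes of residue $i$. With $m_i$ computed for $\mu$,
\[\wt(\mu)-\wt(\mu')=\sum_im_ig_i+\frac12\sum_i(g_i-g_{qi})^2.\]
If $e=0$, the second sum is positive and $\wt(\nu)=0$, so we are done.

Let $e>0$. Consider an orbit on which $g$ is not identically zero, and let $g_+$ and $g_-$ be the largest and smallest values of $g$ there. On this orbit $\sum m_i=\sum\Lambda_i\geq2$, so its contribution to the first sum is at least $2g_-$. The orbit is a cycle, so its contribution to the second term is at least $\frac12\sum|g_i-g_{qi}|\geq g_+-g_-$. The total is at least $g_++g_-$. This is strictly larger than the average of $g$ over the orbit, whether or not $g$ is constant. Summing over orbits gives $\wt(\mu)-\wt(\mu')>r/e\geq\wt(\nu)$.
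\end{proof}

\subsection{Computing vertices of blocks}

\begin{theorem}[Vertices of blocks of Ariki--Koike algebras]\label{mainp}
The block $B$ containing $\lambda$ has vertex $G(\ell,1,k(\lambda))\times\prod_{a\text{ isolated}}\mathfrak{P}_{d_a}$.
\end{theorem}

\begin{proof}
Each application of Lemma~\ref{reflect} is one step of the procedure defining $k(\lambda)$. It lowers $n$, and preserves the cores and weights of the isolated components. So we may assume that $\lambda$ is dominant. Let $\mu$ be obtained from $\lambda$ by emptying the isolated components, so that $k=k(\lambda)=|\mu|$. By (A3), we may also assume that each isolated $\lambda^{(a)}$ is obtained from its $e$-core $\rho_a$ by adding $ed_a$ nodes to the first row. If $e=0$, we take $\rho_a=\lambda^{(a)}$.

Divide $\{1,\dots,n\}$ into $\{1,\dots,k\}$ followed by an interval of length $|\lambda^{(a)}|$ for each isolated $a$. Let $\mathfrak{P}_{d_a}$ act on the last $ed_a$ points of its interval, and let $I\subseteq S$ generate the group in the statement. Let $\psi$ be the character of $\HH_{I,K}$ afforded by $V_\mu$, with the generators of each $\mathfrak{P}_{d_a}$ acting by the lift of $q$.

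\smallskip\noindent
\emph{An idempotent.} The Jucys--Murphy elements generate a finite commutative $R$-algebra, whose primitive idempotents correspond to residue sequences. Let $\eps$ be the sum of those for which the first $k$ residues lie in orbits of non-isolated parameters, and the residues in the interval of $a$ lie in the orbit of $Q_a$. In the seminormal form~\cite{AK}, $\eps$ projects onto the span of the tableaux with such residue sequences. So $\eps$ commutes with the parabolic subalgebra of $G(\ell,1,k)\times\prod_a\Sym_{|\lambda^{(a)}|}$, and as modules for this subalgebra
\[\eps V_\lambda\cong V_\mu\otimes\bigotimes_aV_{\lambda^{(a)}}.\]

The core $\rho_a$ has invertible Schur element, so its block in type $A$ is a matrix algebra over $R$. Let $f_a$ be a primitive idempotent of that block, placed on the first $|\rho_a|$ points of the interval of $a$. Then $x=\eps\prod_af_a$ is an idempotent centralising $\HH_{I,R}$. Each skew shape $\lambda^{(a)}/\rho_a$ is a single row, so $xV_\lambda\cong V_\psi$.

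\smallskip\noindent
\emph{Upper bound.} By~\eqref{formula}, $\omega_\lambda(\Tr x)=\sch_\lambda/\sch_\psi$. In (A4), the factors involving parameters in different orbits are units, as is $[h]$ when $e\nmid h$. For $a$ isolated, $\lambda^{(a)}$ has exactly $d_a$ hook lengths divisible by $e$. They all occur among the added nodes, whose hook lengths are $1,\dots,ed_a$. So up to a unit,
\[\sch_\lambda=\sch_\mu\prod_a[1][2]\cdots[ed_a].\]
On the other hand, $\sch_\psi$ is $\sch_\mu$ times the Poincar\'e polynomials of the groups $\mathfrak{P}_{d_a}$. By (A6) the ratio is a unit, and so $B$ is $I$-projective by Lemma~\ref{trace}.

\smallskip\noindent
\emph{Lower bound.} Suppose that $B$ is $J$-projective with $J\subsetneq I$. By Lemma~\ref{lift}, so is any $\HH_R$-lattice $Y$ in $V_\lambda$. The lattice $xY$ in $V_\psi$ is an indecomposable summand of the restriction of $Y$ to $\HH_{I,R}$. By (A1) it is $(I\setminus\{s\})$-projective for some $s\in I$. Lemma~\ref{lattice} then gives a constituent $\psi'$ of the restriction of $\psi$ to $I\setminus\{s\}$ with $v(\sch_{\psi'})\geq v(\sch_\psi)$.

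If $s$ lies in some $\mathfrak{P}_{d_a}$, then $\sch_\psi/\sch_{\psi'}$ is a Gaussian binomial coefficient which vanishes in $F$ by (A6). Otherwise, removing $s$ replaces $G(\ell,1,k)$ by $G(\ell,1,k-r)\times\Sym_r$ with $r\geq1$. Then $\sch_\psi/\sch_{\psi'}=\sch_\mu/(\sch_{\mu'}\sch_\nu)$ for some $\mu'\subset\mu$ and some partition $\nu$ of $r$. This has positive valuation, by Lemma~\ref{inequality} and the choice of $N$. Both cases give a contradiction.
\end{proof}

For example, take type $B_3$ with $e=4$, $(Q_1,Q_2)=(q,-1)$ and $\lambda=((3),\emptyset)$. The residues are $q,q^2,q^3$, and $m_{q^3}=-1$. After deleting $q^3$ all $m_i$ are non-negative, so the vertex has type $B_2$.

When $(Q_1,Q_2)=(1,-1)$ we have $\HH_n=\HH^D\oplus\HH^DT_0$, where $\HH^D$ is the Hecke algebra of type $D_n$.

\begin{corollary}\label{typeD}
Let $p\neq2$, let $b$ be a block of $\HH^D$, and let $B$ be a block of $\HH_n$ with $Bb\neq0$. If $P$ is a vertex of $B$, then $P\cap W(D_n)$ is a vertex of $b$.
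\end{corollary}

\begin{proof}
As $2$ is invertible, Clifford theory gives $b\mid B$ as $(\HH^D,\HH^D)$-bimodules and $B\mid\HH_n\otimes_{\HH^D}b\otimes_{\HH^D}\HH_n$. Likewise, each $\HH_J$ is projective as a bimodule relative to $\HH_J\cap\HH^D$. Hence $B$ is $J$-projective if and only if $b$ is projective relative to $\langle J\rangle\cap W(D_n)$ or to its conjugate by $s_0$. Every standard parabolic subgroup of $W(D_n)$ arises in this way, so the claim holds up to conjugacy in $W(B_n)$.

It remains to note that $P$ is normalised by an element outside $W(D_n)$. If $k(\lambda)>0$, take $s_0$. Otherwise $P$ is a Young subgroup with all parts odd, since both parameters are non-isolated when $e$ is positive and even. Then change the signs on one part.
\end{proof}

\section{The Dipper--Du conjecture}

We pass from blocks to modules as in~\cite[\S9]{Wh}. The next theorem answers the question in the introduction of~\cite{Norton}, both for $\HH$ and for $\OO(W)$.

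\begin{theorem}[Dipper--Du for complex reflection groups]
Let $F=\CC$. For a parabolic subgroup $P\subseteq W$, the following are equivalent:
\begin{enumerate}[(a)]
\item $P$ is a vertex of an indecomposable $\HH$-module;
\item $P$ is a vertex of an indecomposable object of $\OO(W)$;
\item $P$ is a vertex of an indecomposable projective object of $\OO(W)$;
\item $\Ch(P)$ has a non-zero finite-dimensional module.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be indecomposable with vertex $P$, in either category. Then $M\mid\Ind_PM'$ for an indecomposable $M'$, belonging to some block $b$ of $\HH_P$. If $b$ had a vertex $Q\subsetneq P$, then $M'$ and hence $M$ would be $Q$-projective. So $b$ has vertex $P$. By Theorem~\ref{main0} and Corollary~\ref{support}, $\OO_b$ contains a simple module with support $\{0\}$, and this module is finite-dimensional. Thus (a) and (b) each imply (d). Clearly (c) implies (b).

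The remaining implications are from~\cite{GJ,Norton}, and we recall the argument. Given (d), take a finite-dimensional simple $L'\in\OO(P)$ and a simple quotient $L$ of $\Ind_PL'$. Then $\supp L=X_P$. By adjunction, the projective cover of $L$ is $Q$-projective exactly when $\Res_QL\neq0$, so it has vertex $P$. By (O2), its image under $\KZ$ is indecomposable with the same vertex. This gives (c) and (a).
\end{proof}

In arbitrary characteristic we obtain the following, whose case $\ell=1$ is the original conjecture.

\begin{corollary}
Over any $F$, a vertex of an indecomposable $\HH_n$-module is the product of a group $G(\ell,1,k)$ and an $e$-$p$-parabolic subgroup (trivial if $e=0$). Here $k$ is the size of a dominant multipartition whose isolated components are empty.
\end{corollary}

\begin{proof}
As in the previous proof, if $P$ is a vertex then $\HH_P$ has a block with vertex $P$. This block is a tensor product of blocks, one for each factor of $P$, and each of them has that whole factor as its vertex. Now apply Theorem~\ref{mainp} to each factor.
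\end{proof}

\end{document}
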